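\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Ab{\mathbf A}
\def\cO{\mathcal O}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Prescribed quantum tunneling in deep potential wells and strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Motivated by questions of Helffer--Kachmar and of Fefferman--Shapiro--Weinstein, we determine which functions of the semi-classical parameter $h$ occur as the eigenvalue splitting of a smooth symmetric double well, supported in a strip, under a uniform magnetic field. Up to errors smaller than every exponential, they are exactly the functions that extend holomorphically in $1/h$ to a sector and decay exponentially there. In particular, a fixed potential with two non-degenerate wells can have splitting $\cO(e^{-M/h})$ for every $M$, as $h\to0$.
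\end{abstract}

\section{Introduction}

\subsection{The Hamiltonian}

\subsubsection{The double well potential}
Write $x=(y,t)\in\R^2$. Let $\mathcal D$ be the class of smooth potentials $V\le0$, bounded together with all their derivatives, such that
\begin{equation}
\begin{cases}
V(-x)=V(x)\,,\quad \operatorname{supp}V\subset\{|y|\le Y\}\ \text{for some }Y\,,\\
V^{\min}:=\inf V<\liminf_{|x|\to\infty}V(x)\,,\\
\{V=V^{\min}\}=\{z^\ell,z^r\}\,,\quad z^\ell=-z^r\ne0\,,\quad \operatorname{Hess}V(z^r)>0\,.
\end{cases}
\end{equation}

\subsubsection{The magnetic field}
The field is constant, with vector potential $\Ab=(0,y)$. We study
\begin{equation}
\mathcal L_h=(hD-\Ab)^2+V\,,\qquad D=-i\nabla\,,\quad h=\lambda^{-1}\to0\,.
\end{equation}
This operator commutes with $x\mapsto-x$. For small $h$, its two lowest eigenvalues $e_1(h)\le e_2(h)$ are the lowest even one and the lowest odd one. We introduce the signed splitting
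\[
\Delta_V(h)=e^{\rm odd}(h)-e^{\rm even}(h)\,,\qquad |\Delta_V(h)|=e_2(h)-e_1(h)\,.
\]

\subsection{The size of the tunneling in a strong magnetic field}

Without magnetic field, $\Delta_V>0$ and $-h\ln\Delta_V$ tends to the Agmon distance between the wells \cite{HS84,Si}. Weak fields are treated in \cite{HS87} under analyticity assumptions. For radial compactly supported wells and a field of any strength, an exponential lower bound was proved in \cite{FSW1}, the exact rate in \cite{HK}, and the amplitude in \cite{Mo}. Helffer and Kachmar \cite{HK} asked whether tunneling still occurs when the wells are not radial.

It is now known that the splitting can vanish at a given $h$, for a potential depending on $h$ \cite{FSW2,FSW3}. It can also vanish along a sequence $h_n\to0$ for a fixed potential \cite{BFG}; in that example it is an exponential envelope times a cosine. In the other direction, for compactly supported, well separated wells in a weak enough field, the splitting exceeds $\exp(-h^{-1-\varepsilon})$ when $1/h$ avoids a set of density zero \cite{FSW4} (see \cite{FKSW} for large separations). Fefferman, Shapiro and Weinstein ask in \cite{FSW2,FSW4} whether a lower bound $e^{-c/h}$ holds for typical $h$, and in \cite{FSW4} what happens without compact support.

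Our first result shows that in the class $\mathcal D$ there is no exponential lower bound, even along a sequence.

\begin{theorem}[Superexponentially weak tunneling]\label{thm:1}
There exists $V\in\mathcal D$, independent of $h$, such that
\[
\lim_{h\to0}h\ln\big(e_2(h)-e_1(h)\big)=-\infty\,.
\]
\end{theorem}

This is the case $\Psi=0$ of a description of all possible splittings. We call $\Psi$ \emph{admissible} if, for some $\lambda_0,\theta_0,c,C>0$, it is holomorphic in $\{|\lambda|>\lambda_0,\ |\arg\lambda|<\theta_0\}$, real for real $\lambda$, and satisfies $|\Psi(\lambda)|\le Ce^{-c|\lambda|}$.

\begin{theorem}[Characterization of the splittings]\label{thm:2}~
\begin{enumerate}
\item For every $V\in\mathcal D$, the function $\lambda\mapsto\Delta_V(1/\lambda)$ has an admissible extension.
\item For every admissible $\Psi$, there exists $V\in\mathcal D$ such that
\begin{equation}\label{eq:main}
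\forall\,M>0\,,\qquad \Delta_V(h)\underset{h\to0}{=}\Psi(1/h)+\cO(e^{-M/h})\,.
\end{equation}
\end{enumerate}
\end{theorem}

The first item is a variant of the analytic continuation in \cite{FSW4}. The second is the main result. For instance:
\begin{itemize}
\item with $\Psi=-e^{-\lambda}$, the ground state is odd for \emph{all} small $h$;
\item with $\Psi=\lambda^{a}e^{-S\lambda}$, any real power of $h$ occurs in the amplitude;
\item with $\Psi=e^{-\lambda(2+\sin\ln\lambda)}$, the eigenvalues do not cross for small $h$, yet $h\ln(e_2-e_1)$ has no limit.
\end{itemize}
The potentials are small perturbations of dilates of the potentials $V_K$ of Section~\ref{sec:model}, whose wells are radial.

\begin{theorem}[Arbitrarily small perturbations suffice]\label{thm:3}
Let $K$ be large enough, and let $\Psi$ be admissible with $\theta_0\ge\arctan(1/K)$ and $c\ge11K$. For all $n\in\mathbb N$ and $\varepsilon>0$, there exists $U$, vanishing near the wells, such that $\|U\|_{C^n}\le\varepsilon$ and $V=V_K+U\in\mathcal D$ satisfies \eqref{eq:main}.
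\end{theorem}

\begin{corollary}[Compactly supported potentials]\label{cor}
There are compactly supported potentials $V^R\in\mathcal D$, $R\ge R_0$, bounded in every $C^n$ uniformly in $R$ and equal to one another on the disc $D(0,R_0)$, which contains their wells, such that
\[
\limsup_{h\to0}h\ln|\Delta_{V^R}(h)|\le-cR\,,\qquad c>0\,.
\]
\end{corollary}

\begin{remark}[The support]
The potential in Theorem~\ref{thm:1} is not compactly supported, and the proof uses this. Whether an exponential lower bound holds for typical $h$ in the exact setting of \cite{FSW4} remains open.
\end{remark}

\begin{remark}[The mechanism]
The potential $V_K$ has two straight valleys, lying slightly higher than the wells. Because of the field, the waves guided by these valleys carry different momenta. The product of the waves issued from the two wells then behaves like $e^{-\lambda\Phi}$, where both $\re\Phi$ and $\im\Phi$ grow linearly along the valleys. The first variation of the splitting is thus a Laplace transform along the boundary of a wedge, which we can invert.

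A fixed perturbation is never negligible on the exponential scale as $h\to0$. We therefore correct one range of $h$ at a time, and place each correction between a valley and the earlier corrections, where these are felt only through an exponentially small reflection.

That a tiny perturbation can dominate magnetic tunneling is the idea behind the ``sophons'' of \cite{FSW2,FSW3}. It is related to the failure of Gaussian decay for non-analytic potentials \cite{Er}. The use of complex $\lambda$ comes from \cite{FSW2,FSW4}.
\end{remark}

Section~\ref{sec:model} introduces $V_K$. In Section~\ref{sec:green} we obtain the WKB form of the Green function of the valleys, and in Section~\ref{sec:hop} we compute the variation of the splitting. Section~\ref{sec:proof} proves Theorem~\ref{thm:3}, the second item of Theorem~\ref{thm:2}, and Corollary~\ref{cor}. The first item of Theorem~\ref{thm:2} is proved in Section~\ref{sec:conv}.

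\section{A double well with two valleys}\label{sec:model}

Let $K$ be large and put
\[
\kappa=K^{-1}\,,\qquad\delta=K^{-3}\,,\qquad\omega=K^4\,.
\]
The \emph{valleys} are the sets $\{|y-j|<\delta\}$, $j=\pm1$. Choose a smooth even function $W(y)$ such that
\[
\begin{cases}
W=(1-\omega^{-2})\big(\kappa^2+\omega^2(y-j)^2\big)&\text{if }|y-j|\le\delta/2\,,\\
K^2/5\le W\le K^2&\text{if }\delta/2\le|y-j|\le\delta\,,\\
W=K^2&\text{elsewhere in }[-6,6]\,,\\
K^2\le W\le K^2+2&\text{if }|y|\ge6\,,
\end{cases}
\]
and $W=K^2+2$ for $|y|\ge7$. Choose a smooth function $v_0(r)\le0$, vanishing for $r\ge\delta$, such that $K^2+v_0=(\omega^2-\frac14)r^2$ for $r\le\delta/2$ and $K^2+v_0\ge K^2/5$ for $r\ge\delta/2$. We set
\begin{gather*}
z^r=(5,-30\kappa)=-z^\ell\,,\qquad v^\sharp=v_0(|x-z^\sharp|)\quad(\sharp=\ell,r)\,,\\
V_K=W+v^\ell+v^r-K^2-2\in\mathcal D\,.
\end{gather*}
For $V=V_K+U$ we have
\begin{gather*}
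h^{-2}(\mathcal L_h+K^2+2)-\lambda E=P+\lambda^2(v^\ell+v^r+U)\,,\\
P=D_y^2+(D_t-\lambda y)^2+\lambda^2W-\lambda E\,.
\end{gather*}
Our perturbations satisfy $|U|\le1$ and are supported outside the valleys, in $\{|y|\le2\}$. By the harmonic approximation (see \cite{HS87} or \cite[Sec.~2]{HK}), each parity class has exactly one eigenvalue with $E\le2\omega+2$, once $\lambda$ exceeds a threshold independent of $U$.

\medskip\noindent{\bf Conventions.} From now on $\lambda$ and $E$ are complex, with
\[
|\arg\lambda|\le\theta<\arctan\kappa\,,\qquad|E-2\omega|\le1\,,\qquad\Lambda:=\re\lambda\,.
\]
The symbols $o(\cdot)$ and $C_0$ refer to the limit $K\to\infty$, and are uniform in all other variables. Once they are small enough, $K$ is fixed. The symbols $\cO(\cdot)$ and $C$ may depend on $K$, on $\theta$, and on the compact set in which $x$ varies. Estimates hold for $|\lambda|$ large, depending on the same data. In particular, a factor $C|\lambda|^n$ can be absorbed in $e^{o(\kappa)\Lambda}$.

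\section{Decay of the Green function}\label{sec:green}

\subsection{The fiber operators}
After a Fourier transform in $t$, with dual variable $\lambda k$, the equation $Pu=0$ reads
\begin{equation}\label{eq:ode}
u''=(\lambda^2p^2-\lambda E)u\,,\qquad p=\sqrt{(k-y)^2+W(y)}\,.
\end{equation}
Let $u_\pm$ be solutions decaying at $\pm\infty$, and let
\[
g(y,y';k)=\frac{u_-(\min(y,y'))\,u_+(\max(y,y'))}{\mathcal W}\,,\qquad\mathcal W=u_-'u_+-u_-u_+'\,.
\]
We use the Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{Ol}. Along a path on which $|p|\ge c>0$ and $\re(\lambda p\,dy)\ge c|\lambda p\,dy|$, equation \eqref{eq:ode} has two solutions
\begin{equation}\label{eq:LG}
p^{-1/2}\exp\Big(\pm\int\big(\lambda p-\tfrac{E}{2p}\big)dy\Big)\big(1+\cO(|\lambda|^{-1})\big)\,,
\end{equation}
with the corresponding formula for their derivatives. If the path goes to $+\infty$, the decaying one is a multiple of $u_+$.

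We introduce the action
\[
\sigma(k;y,y')=\int_{[y,y']}\sqrt{K^2+(k-s)^2}\,ds\,.
\]
For $y,y'\in[-6,6]$ and $|\im(\lambda k)|\le2|\lambda|$, the identity $\sqrt{K^2+a}-K=a/(K+\sqrt{K^2+a})$ gives
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma&=K|y-y'|+\frac\kappa2\int_{[y,y']}(k-s)^2ds+o(\kappa)&&(|k|\le100)\,,\\
\re(\lambda\sigma)&\ge\Lambda|y-y'|\Big(K+\frac{|k|^2}{4(K+|k|)}\Big)&&(|k|\ge100)\,.
\end{aligned}
\end{equation}
Finally, for $n\ge0$ and $j=\pm1$, put
\[
\mu=\frac\lambda{2\omega}\,,\qquad\nu_n=\frac1\mu\Big(n+\frac12-\frac E{2\omega}\Big)\,,\qquad k_j^\pm(\nu)=j\pm i\sqrt{\kappa^2+\frac{\nu}{1-\omega^{-2}}}\,.
\]

\begin{lemma}\label{lem:fiber}
Let $y,y'\in[-6,6]$ lie outside the valleys, and let $|\im(\lambda k)|\le2|\lambda|$.
\begin{enumerate}
\item If $k$ is at distance at least $|\lambda|^{-2}$ from all the points $k_j^\pm(\nu_n)$, then $|g|\le e^{-\re(\lambda\sigma)+o(\kappa)\Lambda}$.
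\item If $|\re k+2|\le0.95$, then $g=\lambda^{-1}e^{-\lambda\tilde\sigma(k)}\big(b(k)+\cO(|\lambda|^{-1})\big)$, where $\tilde\sigma=\sigma+o(\kappa)$.
\item The poles of $g$ are simple, with one at distance $\cO(e^{-\kappa^2\Lambda/10})$ from each point $k=k_j^\pm(\nu_n)$. The residue there is
\[
\lambda^{-3/2}\,\frac{(\epsilon\mu)^n}{n!}\,e^{-\lambda\sigma_j(k)}\Big(\frac{b_j(k,\lambda)}{k-j}+\cO(e^{-\kappa^2\Lambda/10})\Big)\,.
\]
Here $\epsilon=-1$ if $j$ separates $y$ from $y'$, and $\epsilon=1$ otherwise. Moreover
\[
\sigma_j=\sigma(k;y,j)+\sigma(k;j,y')+o(\kappa)\,,\qquad b_j(k,\lambda)=b_j(k)+\cO(|\lambda|^{-1})\,,
\]
and these functions are holomorphic for $|\re k-j|<\frac12$, $|\im k|<3$.
\end{enumerate}
The phases $\tilde\sigma,\sigma_j$ do not depend on $(\lambda,E)$. The amplitudes $b(k),b_j(k)$ do not depend on $\lambda$ and do not vanish. All of them are holomorphic in $(k,E)$ and smooth in $(y,y')$.
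\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that $|\re k\pm1|\ge1/20$. If $|k|\le100$, then $\re p\ge1/25$ and $|\im p|\le3$ on $\R$, so \eqref{eq:LG} applies on $\R$.

If $|k|\ge100$, then $p$ has small argument on $[-7,7]$. When $\re k>0$ we replace $[7,\infty)$ by the broken line $[7,k]\cup(k+\R_+)$, on which $p$ and $dy$ have small arguments. We proceed symmetrically when $\re k<0$. Then \eqref{eq:LG} applies uniformly in $k$.

In both cases $g$ has the WKB form with phase $\int_{[y,y']}p$. This phase differs from $\sigma$ by at most $C_0K\delta=o(\kappa)$. We obtain the second item, and the first one for these $k$.

{\bf Step 2.} Let $|\re k-j|\le\frac12$ and $|\im k|\le3$. Now \eqref{eq:LG} applies outside $(y^-,y^+)$, where $y^\pm=j\pm\delta/100$. For $|y-j|\le\delta/2$ we have
\[
p^2=\omega^2(y-y_k)^2+q\,,\qquad y_k=j+\frac{k-j}{\omega^2}\,,\quad q=(1-\omega^{-2})\big((k-j)^2+\kappa^2\big)\,.
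\]
The equation with this quadratic $p^2$ is solved by the parabolic cylinder functions
\[
f_\pm=\mu^{\alpha/2}D_{-\alpha}\big(\pm\sqrt{2\lambda\omega}\,(y-y_k)\big)\,,\qquad\alpha=\frac12-\frac E{2\omega}+\mu q\,.
\]
Their Wronskian is $\mathcal W^0=2\sqrt{\pi\lambda\omega}\,\mu^\alpha/\Gamma(\alpha)$. As $s=\pm(y-y_k)\to+\infty$, they behave like $(2\omega s)^{-\alpha}e^{-\lambda\omega s^2/2}$ \cite[Ch.~12]{NIST}. Applying \eqref{eq:LG} from infinity, we find
\[
f_\pm(y^\pm)=e^{-\lambda\phi_\pm(k)}\big(\beta_\pm(k,E)+\cO(|\lambda|^{-1})\big)\,,\qquad|\phi_\pm|\le10^{-4}\kappa^2\,,\quad\beta_\pm\ne0\,.
\]

Normalize $u_\pm(y^\pm)=f_\pm(y^\pm)$. The Wronskian of $u_+$ and $f_+$ is constant on $[y^+,j+\delta/2]$. Across this interval each of the two functions decays by at least $e^{-0.12\kappa^2\Lambda}$, because $\omega\delta^2/8=\kappa^2/8$. Hence $u_+'(y^+)-f_+'(y^+)=\cO(e^{-0.23\kappa^2\Lambda})$, and similarly at $y^-$. On $[y^-,y^+]$, Gronwall's lemma loses at most a factor $e^{10^{-3}\kappa^2\Lambda}$. Therefore
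\begin{equation}\label{eq:close}
u_\pm-f_\pm\,,\quad u_\pm'-f_\pm'\,,\quad\mathcal W-\mathcal W^0\ =\ \cO(e^{-\kappa^2\Lambda/5})\qquad\text{on }[y^-,y^+]\,.
\end{equation}

Since $|\alpha|\le C_0|\mu|$, Stirling's formula and the reflection formula give
\[
e^{-C_0|\mu|}\min\big(1,\operatorname{dist}(\alpha,\{0,-1,\dots\})\big)\le|\mathcal W^0|\le e^{C_0|\mu|}\,.
\]
Here $|\mu|\le\kappa^4\Lambda$, and $\alpha=-n$ exactly at $k=k_j^\pm(\nu_n)$. The first item follows by propagating $u_\pm$ from $[y^-,y^+]$ with \eqref{eq:LG}.

Rouch\'e's theorem and \eqref{eq:close} locate the poles. At $\alpha=-n$ we have $\partial_\alpha(1/\Gamma)=(-1)^nn!$, $\partial_k\alpha=\mu q'(k)$ and $f_-=(-1)^nf_+$. This gives the residue, because at a pole $u_-$ and $u_+$ are proportional and decay on both sides of the valley.
\end{proof}

The real number $\re(\lambda\sqrt{\kappa^2+\nu})$ increases along the ray $\nu\in\mu^{-1}\R_+$. Consequently
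\[
\pm\im\big(\lambda k_j^\pm(\nu_n)\big)\ge\kappa\Lambda-|\im\lambda|-C\ge C^{-1}|\lambda|\,,
\]
where we used $\tan\theta<\kappa$. The line $\lambda k\in\R$ thus separates the two families of poles, and we may define
\begin{equation}\label{eq:G}
G(x,x')=\frac1{2\pi}\int_\R e^{i\xi(t-t')}g(y,y';\xi/\lambda)\,d\xi\,.
\end{equation}
This fundamental solution of $P$ is holomorphic in $(\lambda,E)$, and is the kernel of $P^{-1}$ for real $\lambda$. It satisfies
\begin{equation}\label{eq:sym}
G(-x,-x')=G(x,x')\,,\qquad G_{\lambda,E}(x,x')=\overline{G_{\bar\lambda,\bar E}(x',x)}\,.
\end{equation}
By Lemma~\ref{lem:fiber} and \eqref{eq:sigma}, for $\xi\in\R$,
\begin{equation}\label{eq:agmon}
|g(y,y';\xi/\lambda)|\le e^{-\Lambda(K|y-y'|-o(\kappa))}\,.
\end{equation}
Since $\frac12\int_{-5}^5(k-s)^2ds=5k^2+\frac{125}3$, we also have
\begin{equation}\label{eq:direct}
|G(x,z^r)|\le e^{-\Lambda(10K+41\kappa)}\qquad(|x-z^\ell|\le\delta)\,.
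\end{equation}

\subsection{A sum over the modes of a valley}

\begin{lemma}\label{lem:poisson}
There exists $\varepsilon_0>0$ with the following property. Let $\mu\in\C$ be large and $n_1\ge|\mu|$. Let $\varphi$ and $b$ be holomorphic near the union of the closed unit disc and the segment $[0,n_1/\mu]$. Assume that $|e^{-\varphi'}|\le\varepsilon_0$ and $|b|\le1$ on this set, and that $|\varphi''|\le1$ on the disc. Let $\nu_*$ be the unique solution of $\nu=e^{-\varphi'(\nu)}$ in the disc, and put $\varphi_*=\varphi(\nu_*)-\nu_*\varphi'(\nu_*)-\nu_*$. Then $|\varphi_*-\varphi(0)|\le2|\nu_*|$, and
\[
\sum_{n=0}^{n_1}\frac{\mu^n}{n!}e^{-\mu\varphi(n/\mu)}b(n/\mu)=e^{-\mu\varphi_*}\Big(\frac{b(\nu_*)}{\sqrt{1+\nu_*\varphi''(\nu_*)}}+\cO(|\mu|^{-1})\Big)\,.
\]
\end{lemma}

\begin{proof}
The map $\nu\mapsto e^{-\varphi'(\nu)}$ is a contraction of the disc, and the bound on $\varphi_*$ is Taylor's formula. The $n$-th term is at most $|e^{-\mu\varphi(0)}|(\varepsilon_0|\mu|)^n/n!$. The terms with $n>|\mu|/20$ are therefore exponentially negligible.

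Put $\varphi_2(\zeta)=\varphi(\nu_*+\zeta)-\varphi(\nu_*)-\varphi'(\nu_*)\zeta$ and $f(\zeta)=e^{-\mu\varphi_2(\zeta)}b(\nu_*+\zeta)$. Then $|\varphi_2|\le|\zeta|^2/2$, and the $n$-th term equals
\[
e^{-\mu(\varphi_*+\nu_*)}\frac{(\mu\nu_*)^n}{n!}f(n/\mu-\nu_*)\,.
\]
We now use a reproducing formula of the kind found in \cite{Sj}. For $|\zeta'|\le1/10$, the Cauchy--Pompeiu formula applied to $e^{|\mu|(\zeta'-\zeta)\bar\zeta}f(\zeta)$ gives
\[
f(\zeta')=\frac{|\mu|}\pi\int_{|\zeta|<1/2}e^{|\mu|(\zeta'-\zeta)\bar\zeta}f(\zeta)\,d^2\zeta+\cO(e^{-|\mu|/20})\,.
\]
Insert this and extend the sum to all $n$. For $\varepsilon_0$ small, the relative errors are exponentially small. With $\beta=|\mu|/\mu$, we obtain $e^{-\mu\varphi_*}$ times
\[
\frac{|\mu|}\pi\int_{|\zeta|<1/2}\exp\Big(-|\mu||\zeta|^2-\mu\varphi_2(\zeta)+\mu\nu_*(e^{\beta\bar\zeta}-1-\beta\bar\zeta)\Big)b(\nu_*+\zeta)\,d^2\zeta\,.
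\]
The exponent has a critical point at $0$, and its real part is at most $-|\mu||\zeta|^2/3$. Laplace's method concludes the proof.
\end{proof}

\subsection{WKB approximation}
Just outside the right valley we use the coordinates
\[
y=1+\kappa^2T\,,\qquad t=\kappa\tau\,.
\]
Let $\mathcal Z_0$ be the union of the three rectangles given by $5\le T\le7$ and $\tau\in[-1,23]\cup[25,35]\cup[37,\infty)$. Put $\mathfrak n=2$ on the middle rectangle and $\mathfrak n=1$ on the other two, and
\[
\mathfrak q(\tau)=\min\Big(12,\,9+\frac{(\tau-30)^2}{12}\Big)\,,\quad d^\ell=6K+\kappa(T+\mathfrak q)\,,\quad d^r=4K+\kappa\Big(T+\frac{32}3\Big)\,.
\]

\begin{proposition}\label{prop:wkb}
On $\mathcal Z_0$, the functions $F^\ell=G(z^\ell,\cdot)$ and $F^r=G(\cdot,z^r)$ satisfy
\begin{align*}
F^\sharp&=\lambda^{-1/2}e^{-\lambda S^\sharp}\big(a^\sharp+\cO(|\lambda|^{-1})\big)+\cO(e^{-\Lambda(d^\sharp+\kappa/4)})\,,\\
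\nabla F^\sharp&=-\lambda^{1/2}e^{-\lambda S^\sharp}\big(a^\sharp\nabla S^\sharp+\cO(|\lambda|^{-1})\big)+\cO(e^{-\Lambda(d^\sharp+\kappa/4)})\,.
\end{align*}
Here $a^\sharp(x,E)\ne0$ and $S^\sharp(x)$ are smooth, and
\begin{gather*}
S^\ell=d^\ell+\kappa(\kappa-i)\mathfrak n(\tau-30)+o(\kappa)\,,\qquad S^r=d^r+\kappa(\kappa-i)(\tau+30)+o(\kappa)\,,\\
\partial_yS^\sharp=K+o(1)\,,\quad|\partial_tS^\sharp|\le C_0\,,\quad\im\partial_tS^\ell=-\mathfrak n+o(1)\,,\quad\im\partial_tS^r=-1+o(1)\,.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\mathsf t=30-\tau$ for $F^\ell$ and $\mathsf t=30+\tau$ for $F^r$, so that $F^\sharp=\frac\lambda{2\pi}\int_{\lambda k\in\R}e^{i\kappa\lambda k\mathsf t}g\,dk$. By \eqref{eq:sigma}, the part $|k|\ge100$ of the contours below is negligible. For $|k|\le100$,
\begin{align*}
\sigma(k;-5,y)&=6K+\kappa(T+Q^\ell)+o(\kappa)\,,&Q^\ell&=3(k+2)^2+9\,,\\
\sigma(k;y,5)&=4K+\kappa(-T+Q^r)+o(\kappa)\,,&Q^r&=2(k-3)^2+\tfrac83\,.
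\end{align*}
The holomorphic remainders $o(\kappa)$ can be differentiated in $k$ by Cauchy's estimates.

{\bf Step 1: $|\mathsf t|\le5$.} This case only concerns $F^\ell$. The phase $\tilde\sigma-i\kappa k\mathsf t$ has a critical point $k_*=-2+i\mathsf t/6+o(1)$, with critical value
\[
S^\ell=6K+\kappa(T+9+\mathsf t^2/12+2i\mathsf t)+o(\kappa)\,.
\]
Replace the part $|\re k+2|\le0.9$ of the contour by the horizontal segment through $k_*$, joined to the line by two vertical segments. No pole is crossed. On the horizontal segment, Laplace's method gives the main term. On the rest of the contour, $\re(Q^\ell-ik\mathsf t)\ge11.43-o(1)$, whereas $\mathfrak q+\frac14<11.34$.

{\bf Step 2: $|\mathsf t|\ge7$.} Suppose that $\mathsf t>0$; for $\mathsf t<0$ one uses the lower poles in the same way. Shift the contour to $\im(\lambda k)=\eta|\lambda|$, where $\eta\in[1,1+\kappa]$ is chosen so that the first item of Lemma~\ref{lem:fiber} applies. This is possible because there are $\cO(|\lambda|)$ poles to avoid.

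On the new line, $\re Q^\ell\ge6-o(1)$ and $\re Q^r\ge\frac23-o(1)$, and the exponential contributes a factor at most $e^{-\kappa\Lambda\mathsf t}$. Since $\mathsf t\ge29$ for $F^r$, the line contributes $\cO(e^{-\Lambda(d^\sharp+\kappa/2)})$ in both cases.

Consider next the poles with $j=1$ for $F^\ell$, and those with $j=-1$ for $F^r$. For the former, $\re Q^\ell\ge33-o(1)$. For the latter, $\sigma_j=8K+o(1)$. Since $\sum|\mu|^n/n!=e^{o(\kappa)\Lambda}$, they also contribute $\cO(e^{-\Lambda(d^\sharp+\kappa/2)})$.

There remain the poles with $j=-1$ for $F^\ell$, and $j=1$ for $F^r$. For them $Q^\ell(-1)=12$ and $Q^r(1)=\frac{32}3$, so that $\sigma_j(j+i\kappa)=d^\sharp+o(\kappa)$. Put $k=k_j^+(\nu)$ and
\[
\varphi(\nu)=2\omega\big(\sigma_j(k)-i\kappa k\mathsf t\big)\,,\qquad\varphi'=2K^3\big((Q^\sharp)'(k)-i\mathsf t+o(1)\big)\frac{dk}{d\nu}\,.
\]
On the disc $|\nu|\le\kappa^3$, and on the part of the ray $\mu^{-1}\R_+$ corresponding to the poles crossed, we have $0<\im k\le1+o(1)$. There $dk/d\nu$ has argument $\frac\pi2+o(1)$ and modulus at least $\frac12-o(1)$. As $(Q^\sharp)''\le6$ and $\mathsf t\ge7$, we obtain $\re\varphi'\ge K^3\mathsf t/8$. On the disc we also have $|\varphi''|\le A:=C_0K^6\mathsf t$.

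The difference between $\nu_n$ and $n/\mu$ is $\cO(|\lambda|^{-1})$ and can be absorbed in the amplitude. Since $Ae^{-K^3\mathsf t/8}=o(1)$ uniformly in $\mathsf t\ge7$, Lemma~\ref{lem:poisson} applies with $\mu/A$ in place of $\mu$ and with the phase $A\varphi(\nu/A)-\nu\log(\epsilon A)$. The errors $\cO(e^{-\kappa^2\Lambda/10})$ in the residues are multiplied by at most $e^{C_0|\mu|}$, so they remain exponentially small. This gives the main term, with
\[
S^\sharp=\sigma_j(j+i\kappa)-i\kappa(j+i\kappa)\mathsf t+o(\kappa)\,.
\]

{\bf Step 3.} In both steps $S^\sharp$ is a critical value: of $\tilde\sigma-i\kappa k\mathsf t$ with respect to $k$, or of $(\varphi+\nu\log(\epsilon\nu)-\nu)/2\omega$ with respect to $\nu$. If $k_*$ denotes the critical momentum, it follows that $\nabla S^\ell=(p,ik_*)$ and $\nabla S^r=(p,-ik_*)$, with $p$ evaluated at $k_*$. This gives the estimates on $\nabla S^\sharp$, as well as the eikonal equation.

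Consequently $P$, or its transpose when $\sharp=\ell$, maps $e^{-\lambda S^\sharp}a^\sharp$ to $\cO(|\lambda e^{-\lambda S^\sharp}|)$. All our inequalities have room to spare, so the expansion of $F^\sharp$ holds in a neighborhood of $\mathcal Z_0$. Interior elliptic estimates on discs of radius $|\lambda|^{-1}$ then give the expansion of $\nabla F^\sharp$.
\end{proof}

We now introduce
\[
\Phi=S^\ell+S^r\,,\qquad s_0=10K+33\kappa\,,\qquad\mathcal Z=\{x\in\mathcal Z_0:\ |d^\ell+d^r-s_0|\le\kappa/20\}\,.
\]
Note that $s_0$ is smaller than the exponent in \eqref{eq:direct}. This is why a tiny perturbation placed in $\mathcal Z$ can compete with the direct tunneling.

\begin{lemma}\label{lem:range}
The differential $d\Phi:\R^2\to\C$ is invertible on $\mathcal Z$. There is a closed set $\mathcal Z'$, contained in the interior of $\mathcal Z$, such that
\[
\Phi(\mathcal Z')\supset\{\zeta:\ \im\zeta\le0\,,\ |\re\zeta+\kappa\im\zeta-s_0|\le\kappa/50\}\,.
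\]
\end{lemma}
\begin{proof}
The first claim follows from the estimates on $\nabla S^\sharp$. The map $K(\re\Phi+\kappa\im\Phi-s_0,-\im\Phi)$ differs by $o(1)$ from
\[
\big(2T+\mathfrak q(\tau)-\tfrac{67}3\,,\ \tau+30+\mathfrak n(\tau-30)\big)\,.
\]
The latter maps the three components of $\mathcal Z$ homeomorphically onto $[-\frac1{20},\frac1{20}]\times I$, with $I=[-2,46]$, $[45,75]$ and $[74,\infty)$. These intervals overlap and cover a neighborhood of $[0,\infty)$. The second claim follows from Brouwer's theorem.
\end{proof}

\section{The hopping coefficient}\label{sec:hop}

Fix a compact set $Z^+\subset\mathcal Z$ and put $Z^-=-Z^+$. Let
\[
\Phi_\theta=\re\Phi-\tan\theta\,|\im\Phi|\,,\qquad\text{so that}\quad|e^{-\lambda\Phi}|,\ |e^{-\lambda\bar\Phi}|\le e^{-\Lambda\Phi_\theta}\,.
\]
For $s_0-\kappa/50\le s\le s_0$, let $X(s)$ be the space of even, bounded, complex valued functions supported in $\pm\{x\in Z^+:\Phi_\theta(x)\ge s\}$.

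\begin{proposition}[Variation of the splitting]\label{prop:var}
There is a holomorphic function $\mathfrak c(\lambda)$, real for real $\lambda$ and independent of $Z^+$, with $e^{-\Lambda}\le|\mathfrak c|\le e^{\Lambda}$. There is also a function $\varrho(\lambda,U)$, holomorphic in $\lambda$ and in $U\in X(s)$ for $\|U\|_\infty<1$, with the following properties.
\begin{enumerate}
\item For real $\lambda$ and $U$, we have $\varrho(\lambda,U)=\mathfrak c(\lambda)\Delta_{V_K+U}(1/\lambda)$.
\item $|\varrho(\lambda,U)|\le C|\lambda|^2e^{-s\Lambda}$.
\item If $s\le s'\le s_0$, $U\in X(s')$, $\|U\|_\infty\le\frac12$ and $U'\in X(s)$, then
\[
d_U\varrho(\lambda,U)\,U'=\int_{Z^+}U'\big(J_\lambda+\overline{J_{\bar\lambda}}\big)dx+\cO\big(|\lambda|^6\|U'\|_\infty e^{-(s+s')\Lambda/2}\big)\,.
\]
Here $J_\lambda$ does not depend on $U$, and on $\{\Phi_\theta\ge s\}$ it satisfies
\[
\nabla J_\lambda=\lambda^2\big(e^{-\lambda\Phi}a\nabla\Phi+\cO(|\lambda|^{-1}e^{-s\Lambda})\big)\,,
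\]
where $a(x)$ is smooth and does not vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D^\sharp=D(z^\sharp,\delta)$. We work in $L^2(Z)$, where $Z$ is the union of the four blocks $D^\ell,Z^-,Z^+,D^r$, listed from left to right.

{\bf Step 1: local inverses.} The blocks are contained in the discs $D(z^\sharp,1)$ and the strips $\{1+\delta<\pm y<2\}$, on which $W=K^2$. On each of these sets, for $u\in H^1_0$ and a real weight $\psi$ with $|\nabla\psi|\le K|\lambda|/2$,
\begin{equation}\label{eq:coer}
\re\langle e^\psi Pe^{-\psi}u,u\rangle\ge\tfrac12\|\nabla u\|^2+\tfrac12K^2|\lambda|^2\|u\|^2\,.
\end{equation}
So $P$ has a Dirichlet inverse $G_D$ on each of them. Let $G^{\rm loc}$ be the block diagonal operator formed from these inverses, and let $G^{\rm int}=G-G^{\rm loc}$ on $L^2(Z)$. We claim that
\begin{equation}\label{eq:int}
G^{\rm int}(x,x')=\cO(e^{-K\Lambda/5})\ \text{ on }D^\sharp\times D^\sharp\,,\qquad\|G^{\rm int}\|_{L^2(Z^\pm)\to L^2(Z^\pm)}\le e^{-(10-o(1))\kappa\Lambda}\,.
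\end{equation}
For the first bound, take $\chi\in C_c^\infty(D(z^\sharp,1))$ equal to $1$ on $D(z^\sharp,\frac34)$. For $f$ supported near $D^\sharp$ we have $\chi Gf-G_Df=G_D[P,\chi]Gf$. We apply \eqref{eq:agmon}, then \eqref{eq:coer} with a weight of slope $K|\lambda|/2$, then elliptic regularity in both variables.

For the second bound, we argue in each fiber. The kernel of $G-G_D$ solves \eqref{eq:ode} on $[1+\delta,2]$, with boundary values $g(1+\delta,y')$ and $g(2,y')$. The bound follows from \eqref{eq:agmon}, \eqref{eq:LG} and $T\ge5$.

{\bf Step 2: removing the radial parts of the wells.} Near $z^\sharp=(y_0,t_0)$, conjugation by $e^{i\lambda(y+y_0)(t-t_0)/2}$ takes us to the symmetric gauge. On $D^\sharp$ this changes norms by a factor $e^{o(\kappa)\Lambda}$. Let $\Pi^\sharp$ be the projection on the functions that are radial in this gauge, and set
\[
\mathcal B=\lambda^2\big(U+v^\ell(1-\Pi^\ell)+v^r(1-\Pi^r)\big)\,,\qquad\mathcal T^{\rm loc}=(1+\mathcal BG^{\rm loc})^{-1}\mathcal B\,.
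\]
On $Z^\pm$ this inverse exists by \eqref{eq:coer}, and $\|e^\psi\mathcal T^{\rm loc}e^{-\psi}\|\le C|\lambda|^2$ for $\psi$ as in \eqref{eq:coer}.

On $D(z^\sharp,1)$, in the Fourier mode $m\ne0$, the real part of $\lambda^{-1}(P+\mathcal B)$ is $\cos(\arg\lambda)\mathcal H_m-m-\re E$, where
\[
\mathcal H_m=|\lambda|^{-1}\Big(-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}\Big)+|\lambda|\Big(\frac{r^2}4+K^2+v_0\Big)\,.
\]
The harmonic approximation gives $\mathcal H_m\ge\mathcal H_1\ge4\omega-1$. The inequality $K^2+v_0\ge K^2r^2/4$ gives $\mathcal H_m\ge K|m|$. So this real part is at least $\omega$. In the mode $m=0$ we have $\mathcal B=0$. Hence, on $D^\sharp$, the operator $\mathcal T^{\rm loc}=\mathcal B-\mathcal B(P+\mathcal B)_D^{-1}\mathcal B$ has norm at most $e^{o(\kappa)\Lambda}$.

By \eqref{eq:agmon} and \eqref{eq:int}, we can now define
\begin{equation}\label{eq:T}
\mathcal T=(1+\mathcal BG)^{-1}\mathcal B=(1+\mathcal T^{\rm loc}G^{\rm int})^{-1}\mathcal T^{\rm loc}\,,\qquad\|\mathcal T\|\le e^{o(\kappa)\Lambda}\,.
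\end{equation}
The kernel $\tilde G=G-G\mathcal TG$ is a fundamental solution of $P+\mathcal B$. We define the \emph{hopping coefficient} and the diagonal coefficient by
\[
w_{\ell,r}=\tilde G(z^\ell,z^r)=G(z^\ell,z^r)-\int F^\ell\,\mathcal TF^r\,dx\,,\qquad w_{r,r}=(\tilde G-G_D)(z^r,z^r)\,.
\]
The operator $\mathcal T$ annihilates radial functions on $D^\sharp$, and its range has no radial part there. We may therefore replace $G$ by $G-G_D$ in the definition of $F^\sharp$ on $D^\sharp$, and we do so. Then \eqref{eq:agmon} and \eqref{eq:int} give $w_{r,r}=\cO(e^{-K\Lambda/5})$.

{\bf Step 3: weighted estimates.} Define $\psi$ on $Z$ by
\[
\psi(x)=\begin{cases}
\Lambda(5K-20\kappa)&\text{on }D^\ell\,,\\
-\frac12\re\big(\bar\lambda(S^r-S^\ell)(-x)\big)&\text{on }Z^-\,,\\
\frac12\re\big(\lambda(S^r-S^\ell)(x)\big)&\text{on }Z^+\,,\\
-\Lambda(5K-20\kappa)&\text{on }D^r\,.
\end{cases}
\]
On $\mathcal Z_0$ we have $|S^r-S^\ell+2K|\le C_0\kappa$ and $|\nabla(S^r-S^\ell)|\le C_0$, and the rectangles are at mutual distance at least $2\kappa$. So $\psi$ is $C_0|\lambda|$-Lipschitz on $Z^\pm$, and it extends to a weight allowed in \eqref{eq:coer}.

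On $Z^+$ we have $\psi=\frac\Lambda2(d^r-d^\ell+o(\kappa))$. Its oscillation on $Z^\pm$ is thus at most $2\kappa\Lambda$. Up to $o(1)$, the quantity $(\psi+\Lambda Ky)/(\kappa\Lambda)$ takes the following values on the four blocks:
\[
-20\,,\qquad[-8,-4]\,,\qquad[4,8]\,,\qquad20\,.
\]
It increases by at least $8$ from one block to the next. Together with \eqref{eq:agmon} and \eqref{eq:int}, this yields
\begin{equation}\label{eq:wint}
\|e^\psi G^{\rm int}e^{-\psi}\|\le e^{-7\kappa\Lambda}\,.
\end{equation}

By Proposition~\ref{prop:wkb}, on $Z^+$,
\[
e^\psi|F^r|+e^{-\psi}|F^\ell|\le Ce^{-\Lambda\Phi_\theta/2}+Ce^{-\Lambda(s_0/2+\kappa/5)}\,.
\]
By \eqref{eq:sym}, the same holds on $Z^-$ with $\Phi_\theta(-x)$. On $D^\ell\cup D^r$, the left side is $\cO(e^{-\Lambda(s_0/2+\kappa)})$ by \eqref{eq:direct} and \eqref{eq:int}. This margin absorbs the norm of $\mathcal T^{\rm loc}$ on the wells.

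The operator $\mathcal T$ only involves the wells and the support of $U$. For $U\in X(s)$, we therefore deduce from \eqref{eq:T} and \eqref{eq:wint} that
\begin{equation}\label{eq:hopbound}
\|e^\psi\mathcal TF^r\|+\|e^{-\psi}\,{}^t\mathcal TF^\ell\|\le C|\lambda|^2e^{-s\Lambda/2}\,,\qquad|w_{\ell,r}|\le C|\lambda|^2e^{-s\Lambda}\,.
\end{equation}
Differentiating \eqref{eq:T} gives
\[
d_Uw_{\ell,r}\,U'=-\lambda^2\int U'\,(F^\ell-{}^tG\,{}^t\mathcal TF^\ell)(F^r-G\mathcal TF^r)\,dx\,.
\]
The operator $e^\psi Ge^{-\psi}$ is bounded uniformly in $\lambda$. If $U\in X(s')$ and $U'\in X(s)$, then \eqref{eq:hopbound} with $s'$ in place of $s$ yields
\begin{equation}\label{eq:dw}
d_Uw_{\ell,r}\,U'=-\lambda^2\int U'F^\ell F^rdx+\cO\big(|\lambda|^6\|U'\|_\infty e^{-(s+s')\Lambda/2}\big)\,.
\end{equation}

{\bf Step 4: the radial equation.} We work in the symmetric gauge around $z^r$. Let $\mathfrak g=G_D(\cdot,z^r)$. Let $\mathfrak j$ and $\mathfrak u$ be the regular radial solutions of $P\mathfrak j=0$ and $(P+\lambda^2v^r)\mathfrak u=0$ that equal $1$ at the center. For $r\ge\delta$ write
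\[
\mathfrak u=\mathfrak a\,\mathfrak g+\mathfrak b\,\mathfrak j\,.
\]
By Gronwall's lemma on $[|\lambda|^{-2},\delta]$, the Cauchy data of $\mathfrak u$ and $\mathfrak j$ at $r=\delta$ have size $e^{o(\kappa)\Lambda}$, from above and from below. The same is true for $\mathfrak g$: its data are at most polynomial in $\lambda$ by \eqref{eq:coer}, and its Wronskian with $\mathfrak j$ is $1/(2\pi r)$. In particular $|\mathfrak a|,|\mathfrak b|\le e^{o(\kappa)\Lambda}$.

Continue $\mathfrak g$ from $r=\delta$ to $r=\delta/2$ as a solution of the equation with the well. By the Liouville--Green theorem, $\mathfrak g'/\mathfrak g=-\lambda\omega r+\cO(1)$ at $r=\delta/2$. For $r\le\delta/2$ we have
\[
\mathfrak u=e^{-\zeta/2}{}_1F_1(\gamma;1;\zeta)\,,\qquad\zeta=\lambda\omega r^2\,,\quad\gamma=\frac12-\frac E{4\omega}\,.
\]
Recall that ${}_1F_1(\gamma;1;\zeta)=e^\zeta\zeta^{\gamma-1}(1/\Gamma(\gamma)+\cO(|\zeta|^{-1}))$ \cite[Ch.~13]{NIST}. Evaluating $\mathfrak b=2\pi r(\mathfrak g\mathfrak u'-\mathfrak g'\mathfrak u)$ at $r=\delta/2$, we find that $\mathfrak b$ is the product of $1/\Gamma(\gamma)+\cO(|\lambda|^{-1})$ and a non-vanishing holomorphic factor of modulus $e^{o(\kappa)\Lambda}$.

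So $\mathfrak b$ has a unique zero $E_0(\lambda)=2\omega+\cO(|\lambda|^{-1})$. At this point, both $|\partial_E\mathfrak b|$ and $|\mathfrak a|$ equal $e^{o(\kappa)\Lambda}$. By Cauchy's estimates, $\mathfrak h=\mathfrak b/\mathfrak a$ satisfies
\[
\mathfrak h'(E)=\mathfrak h'(E_0)\big(1+\cO(e^{-\Lambda/2})\big)\quad\text{for }|E-E_0|\le e^{-\Lambda}\,,\qquad|\mathfrak h'(E_0)|=e^{o(\kappa)\Lambda}\,.
\]

{\bf Step 5: the eigenvalues.} By Rouch\'e's theorem, each of the two equations
\begin{equation}\label{eq:ev}
\mathfrak h(E)=w_{r,r}(E)\pm w_{\ell,r}(E)
\end{equation}
has a unique solution $E^\pm$ with $|E^\pm-E_0|\le e^{-\Lambda}$. It is holomorphic in $(\lambda,U)$.

Suppose that $\lambda$ and $U$ are real. The function $\tilde G(x,z^r)\pm\tilde G(-x,z^r)$ solves the eigenvalue equation, except in the radial modes inside the wells. Its radial part around $z^r$ is $\mathfrak g+(w_{r,r}\pm w_{\ell,r})\mathfrak j$. For $E=E^\pm$, this equals $\mathfrak u/\mathfrak a$ when $r\ge\delta$. Replace the radial part by $\mathfrak u/\mathfrak a$ in $D^r$, and symmetrically in $D^\ell$. We obtain an even or odd eigenfunction. By Section~\ref{sec:model}, it follows that $\Delta_{V_K+U}=(E^--E^+)/\lambda$.

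The first item now holds with
\[
\varrho=\tfrac12\mathfrak h'(E_0)(E^+-E^-)\,,\qquad\mathfrak c=-\tfrac12\lambda\mathfrak h'(E_0)\,.
\]
Subtracting the two equations \eqref{eq:ev}, and using Cauchy's estimates in $E$ together with \eqref{eq:hopbound}, we get
\[
\varrho=w_{\ell,r}(E_0)+\cO\big(|\lambda|^2e^{-(s+1/2)\Lambda}\big)\qquad(U\in X(s),\ \|U\|_\infty<1)\,.
\]
This gives the second item. The remainder is holomorphic in $U$, so its differential obeys the same bound for $\|U\|_\infty\le\frac12$. The third item then follows from \eqref{eq:dw}, \eqref{eq:sym} and Proposition~\ref{prop:wkb}. We take $J_\lambda=-\lambda^2F^\ell F^r$ at $E=E_0(\lambda)$, and $a=a^\ell a^r$ at $E=2\omega$.
\end{proof}

\section{The tunneling asymptotics}\label{sec:proof}

\subsection{Inverting a Laplace transform}
Let $\zeta_1=\tan\theta-i$ and $R>0$. For $m\in L^2(0,R)$, put
\[
\mathsf Lm(\lambda)=\int_0^R\big(m(r)e^{-\lambda\zeta_1r}+\overline{m(r)}e^{-\lambda\bar\zeta_1r}\big)dr\,.
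\]
Let $\Omega_N=\{N\le|\lambda|\le N^{200},\ |\arg\lambda|\le\theta\}$. We denote by $\mathcal H_N$ the real space of functions holomorphic near $\Omega_N$ and real on the real axis, with the norm of $L^2(\partial\Omega_N)$.

\begin{lemma}\label{lem:laplace}
There is a real linear map $\mathsf M:\mathcal H_N\to L^2(0,R)$, bounded uniformly in $N$, such that for real $\lambda\in[2N,N^{200}/2]$,
\[
|(f-\mathsf{LM}f)(\lambda)|\le C\|f\|\big(e^{-(\lambda/N)^2}+e^{-(N^{200}/\lambda)^2}+e^{-\lambda R\tan\theta}\big)\,.
\]
\end{lemma}
\begin{proof}
Write $f$ as its Cauchy integral over $\partial\Omega_N$. On the two circular arcs we move the pole, as in Runge's theorem:
\[
\frac1{\zeta-\lambda}=\frac{1-\gamma(\lambda)/\gamma(\zeta)}{\zeta-\lambda}+\frac{\gamma(\lambda)}{\gamma(\zeta)(\zeta-\lambda)}\,.
\]
We take $\gamma=e^{-(\lambda/N)^2}$ on the inner arc and $\gamma=e^{-(N^{200}/\lambda)^2}$ on the outer arc. The second kernel produces the first two error terms.

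The first kernel is holomorphic in the whole sector $|\arg\lambda|\le\theta$, and bounded by $C/(|\zeta|+|\lambda|)$. Its contribution therefore has $L^2$ norm at most $C\|f\|$ on the two rays $\arg\lambda=\pm\theta$, and equals its own Cauchy integral over these rays.

We are left with a Cauchy integral over the two rays, whose density $f_1$ satisfies $\|f_1\|_{L^2}\le C\|f\|$ and $f_1(\bar\zeta)=\overline{f_1(\zeta)}$. On the lower ray, $\zeta\zeta_1$ is purely imaginary, and
\[
\frac1{\zeta-\lambda}=-\zeta_1\int_0^\infty e^{(\zeta-\lambda)\zeta_1r}dr\,.
\]
So this ray contributes $\int_0^\infty m(r)e^{-\lambda\zeta_1r}dr$, with $\|m\|\le C\|f\|$ by Plancherel's theorem. The upper ray contributes the conjugate term. We let $\mathsf Mf$ be the restriction of $m$ to $(0,R)$, and the truncation gives the last error term.
\end{proof}

\subsection{One correction}
Let $\Psi$ be as in Theorem~\ref{thm:3}. For an integer $M\ge1$ we choose
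\[
R_M=\frac{2M}\kappa\,,\qquad\tan\theta_M=\kappa-\frac{2^{-M}\kappa}{400(R_M+1)}\,,\qquad Z^+=\mathcal Z\cap\{|\im\Phi|\le R_M+1\}\,.
\]
In this subsection $R=R_M$ and $\theta=\theta_M$, so that $R\tan\theta\ge M$. Put
\[
\mathcal E(\lambda,U)=\varrho(\lambda,U)-\mathfrak c(\lambda)\Psi(\lambda)\,.
\]
Since $|\mathfrak c\Psi|\le Ce^{-s_0\Lambda}$, the function $\mathcal E$ also satisfies the second item of Proposition~\ref{prop:var}.

\begin{proposition}\label{prop:step}
There exists $N(M)$ such that the following holds for all integers $N\ge N(M)$. Suppose that $s_0-\kappa/100\le s\le s_0-N^{-1/2}$, and that $U\in X(s+N^{-1/2})$ is real with $\|U\|_\infty\le\frac14$. Then there is a real smooth function $U'\in X(s-N^{-1})$ such that
\begin{equation}\label{eq:small}
\|U'\|_{C^n}\le C_nN^{400(n+4)}e^{-N^3}\qquad(n\ge0)\,,
\end{equation}
with $C_n$ depending only on $n$, and
\begin{align}
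|\mathcal E(\lambda,U+U')|&\le|\mathcal E(\lambda,U)|+e^{-M\lambda}&&(2N\le\lambda\le N^{90})\,,\label{eq:keep}\\
|\mathcal E(\lambda,U+U')|&\le2e^{-M\lambda}&&(N^9\le\lambda\le N^{90})\,.\label{eq:gain}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1: a layer of dipoles.} By Lemma~\ref{lem:range}, for every $r\in[0,R]$ there is a point $x(r)\in\mathcal Z'$ with $\Phi(x(r))=s+\zeta_1r$. Taking the lexicographically smallest one makes $x(\cdot)$ measurable. Note that $\Phi_\theta(x(r))=s$.

Given $m\in L^2(0,R)$, define the real vector $\mathbf v(r)$ by
\[
a(x(r))\;\mathbf v(r)\cdot\nabla\Phi(x(r))=m(r)\,.
\]
This is possible by Lemma~\ref{lem:range}, and $|\mathbf v|\le C|m|$. Let $\chi_0$ be an even standard mollifier of radius $N^{-400}$. Let $U_m$ be the even function that is given on $\{y>0\}$ by
\[
U_m(x)=-\int_0^R\mathbf v(r)\cdot\nabla\chi_0(x-x(r))\,dr\,.
\]
It is real, smooth, and real linear in $m$. It belongs to $X(s-CN^{-400})$, and $\|U_m\|_{C^n}\le CC_nN^{400(n+3)}\|m\|$.

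On $\Omega_N$ we have $N^{-400}|\lambda|\le|\lambda|^{-1}$. An integration by parts therefore gives
\[
\int_{Z^+}U_m\big(J_\lambda+\overline{J_{\bar\lambda}}\big)dx=\lambda^2e^{-\lambda s}\big(\mathsf Lm(\lambda)+\cO(|\lambda|^{-1}\|m\|)\big)\,.
\]

{\bf Step 2: the remainder.} For $\|m\|\le e^{-N^3}$, define $\mathcal R(m)\in\mathcal H_N$ by
\[
\lambda^{-2}e^{\lambda s}\big(\varrho(\lambda,U+U_m)-\varrho(\lambda,U)\big)=\mathsf Lm+\mathcal R(m)\,.
\]
We apply the third item of Proposition~\ref{prop:var} with $s'=s+N^{-1/2}$. We bound the second differential of $\varrho$ by the second item and Cauchy's estimates. On $\Omega_N$ this gives
\[
|\mathcal R(m)-\mathcal R(m')|\le C\big(|\lambda|^{-1}+N^{C_0}e^{-\sqrt N/4}+N^{C_0}e^{-N^3}\big)\|m-m'\|\,.
\]
Hence $\mathcal R(0)=0$, and $\mathcal R$ is $CN^{-1/2}$-Lipschitz with values in $\mathcal H_N$.

{\bf Step 3: a fixed point.} Put
\[
f=\lambda^{-2}e^{\lambda s}\mathcal E(\lambda,U)\,,\qquad\chi_N=\big(1-e^{-\lambda^2/N^8}\big)^{N^3}\,.
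\]
On $\Omega_N$ we have $|f|\le Ce^{-\Lambda/\sqrt N}$ and $|\chi_N|\le2^{N^3}$. Moreover $|\chi_N|\le4^{-N^3}$ when $|\lambda|\le N^4/2$. It follows that $\|\chi_Nf\|\le3^{-N^3}$ for large $N$.

The map $m\mapsto-\mathsf M(\chi_Nf+\mathcal R(m))$ is therefore a contraction of the ball $\|m\|\le e^{-N^3}$. Let $m$ be its fixed point, and let $U'=U_m$. Then \eqref{eq:small} holds, and
\[
\mathcal E(\lambda,U+U')=(1-\chi_N)\mathcal E(\lambda,U)+\lambda^2e^{-\lambda s}(1-\mathsf{LM})\big(\chi_Nf+\mathcal R(m)\big)\,.
\]
By Lemma~\ref{lem:laplace}, for real $\lambda\in[2N,N^{90}]$ the last term is at most
\[
Ce^{-N^3}\big(e^{-(\lambda/N)^2}+e^{-N^{220}}+e^{-M\lambda}\big)\le e^{-M\lambda}\,.
\]
Here we used $\frac12N^3+(\lambda/N)^2\ge\sqrt{2N}\,\lambda$. Finally, $0\le1-\chi_N\le1$ on the real axis, and $1-\chi_N\le N^3e^{-N\lambda}$ for $\lambda\ge N^9$. This proves \eqref{eq:keep} and \eqref{eq:gain}.
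\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $N_1\ge N(1)$ be a large integer, and let $N_{j+1}=N_j^{10}$. Choose a non-decreasing sequence of integers $M_j\to\infty$, with $M_1=1$, that grows so slowly that $N_j\ge N(M_j)$.

Starting from $U_0=0$, we apply Proposition~\ref{prop:step} with $(M,N)=(M_j,N_j)$ and set $U_j=U_{j-1}+U_j'$. At each step we take $s$ smaller by $N_j^{-1/2}$ than the current lower bound for $\Phi_{\theta_{M_j}}$ on the support of $U_{j-1}$. The initial lower bound is $s_0$.

Step $j$ lowers this bound by at most $2N_j^{-1/2}$. Passing from a value $M$ to a larger one lowers it by at most $(R_M+1)(\kappa-\tan\theta_M)=2^{-M}\kappa/400$. For $N_1$ large, the total loss is less than $\kappa/100$, so the construction continues indefinitely.

By \eqref{eq:small}, $U_j$ converges in every $C^n$ to a function $U$ supported in $\pm\mathcal Z$. We can make $\|U\|_{C^n}$ as small as we wish by increasing $N_1$. Since $V_K=-2$ on $\pm\mathcal Z$, we have $V_K+U\in\mathcal D$.

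Let $\lambda$ be large and real. Choose $j$ such that $N_j^9\le\lambda\le N_{j+1}^9=N_j^{90}$, and let $i$ be the last index with $2N_i\le\lambda$. Then $i\in\{j,j+1\}$. By \eqref{eq:gain} and \eqref{eq:keep}, we have $|\mathcal E(\lambda,U_i)|\le3e^{-M_j\lambda}$, and hence
\[
|\Delta_{V_K+U_i}(1/\lambda)-\Psi(\lambda)|\le3e^{-(M_j-1)\lambda}\,.
\]
By the min-max principle and \eqref{eq:small}, replacing $U_i$ by $U$ moves each eigenvalue by at most
\[
\|U-U_i\|_\infty\le e^{-N_{i+1}^3/2}\le e^{-\lambda^3/16}\,.
\]
Since $M_j\to\infty$, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\,(2) and of Theorem~\ref{thm:1}]
For $\beta>0$, the potential $V_{(\beta)}=\beta^2V(\cdot/\beta)$ belongs to $\mathcal D$ whenever $V$ does. A change of scale gives $\Delta_{V_{(\beta)}}(h)=\beta^2\Delta_V(h/\beta^2)$.

Given an admissible $\Psi$, choose $K$ large with $\arctan(1/K)\le\theta_0$. Then choose $\beta$ with $c/\beta^2\ge11K$, and apply Theorem~\ref{thm:3} to $\beta^{-2}\Psi(\lambda/\beta^2)$. The potential $(V_K+U)_{(\beta)}$ satisfies \eqref{eq:main}. Theorem~\ref{thm:1} is the case $\Psi=0$.
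\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $V$ be as in Theorem~\ref{thm:1}. Put $V^R=\chi(x/R)V$, where $\chi\in C_c^\infty(\R^2;[0,1])$ is even and equals $1$ on the unit disc. Then $V^R\ge V$. By Agmon's estimates \cite{HS87}, the lowest even and odd eigenfunctions for $V$ have mass $\cO(e^{-cR/h})$ outside $D(0,R)$, for $R\ge R_0$. The min-max principle in each parity class gives $\Delta_{V^R}=\Delta_V+\cO(e^{-cR/h})$.
\end{proof}

\section{Analyticity of the splitting}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:2}\,(1)]
Let $V\in\mathcal D$, and write the eigenvalues as $V^{\min}+hE$. Let $E_*$ be the ground state energy of the magnetic harmonic approximation at the wells. We take $E$ near $E_*$ and $|\arg\lambda|\le\theta$, with $\theta$ small.

For $|y|\ge Y$, the fiber equation is \eqref{eq:ode} with $W=|V^{\min}|$. As in Step~1 of the proof of Lemma~\ref{lem:fiber}, its decaying solutions satisfy, uniformly in $\xi=\lambda k\in\R$,
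\[
n_\pm(\xi):=\mp\frac{u_\pm'}{u_\pm}(\pm Y)=\sqrt{(\xi\mp\lambda Y)^2+\lambda^2|V^{\min}|}+\cO(1)\,.
\]
Choose an even real function $\phi\in C_c^\infty(\{|y|<Y\})$ such that $\Ab'=\Ab-\nabla\phi$ vanishes at the wells. Then $|\Ab'|^2\le C(V-V^{\min})$ on the strip. On $H^1(\{|y|<Y\})$, consider the form
\begin{multline*}
q_{\lambda,E}(u)=\int\Big(|\nabla u|^2-2\lambda\re(\bar u\,\Ab'\cdot Du)+\lambda^2(|\Ab'|^2+V-V^{\min})|u|^2-\lambda E|u|^2\Big)dx\\
+\sum_\pm\int_\R n_\pm(\xi)|\hat u(\pm Y,\xi)|^2d\xi\,,
\end{multline*}
where $\hat u$ is the unitary Fourier transform in $t$. This form is holomorphic in $(\lambda,E)$ and respects parity. For real $\lambda$, it has a null vector exactly when $V^{\min}+hE$ is an eigenvalue.

Put $q^0=q_{|\lambda|,0}$. By the harmonic approximation, in each parity class the lowest eigenvalue of $q^0/|\lambda|$ is simple and tends to $E_*>0$. It is separated from the rest of the spectrum by a fixed gap $2\gamma$. The bound on $\Ab'$ and the formula for $n_\pm$ give
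\[
\big|q_{\lambda,E}(u)-q^0(u)+|\lambda|E\|u\|^2\big|\le C(\theta+|\lambda|^{-1})\,q^0(u)\,.
\]
For $\theta$ small and $|\lambda|$ large, the operator version of Rouch\'e's theorem \cite{GS} applies on the circle $|E-E_*|=\gamma$. In each parity class, $q_{\lambda,E}$ therefore has exactly one characteristic value inside this circle, and this value is holomorphic in $\lambda$.

Thus $\lambda\Delta_V(1/\lambda)$ extends to a bounded holomorphic function on the sector. It is exponentially small on the real axis, by Agmon's estimates \cite{HS87}. The two-constants theorem on the discs $D(\lambda,\lambda\sin\theta)$, with $\lambda$ real, shows that it is exponentially small in a smaller sector.
\end{proof}

\end{document}
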